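\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}

\vspace*{2.5cm}

\begin{center}
{\Large \bf Leptonic Meson Decays to All Orders\\
In Lepton Lorentz Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5ex}

\centerline {\bf Abstract}

\bigskip

Lorentz-violating corrections to $\pi\rightarrow\ell\nu$ that respect the
structure of the lepton doublet have been known only to first order, for one
tensor $c$ shared by both chiralities. We calculate the tree-level rate for all
gauge-invariant lepton bilinears with at most one Higgs field, of any mass
dimension and any spin or flavor structure. We obtain the first-order rate for
every such operator, the exact rate at any boost for independent isotropic
$c_{L}$ and $c_{R}$, and the high-energy rate for all the operators together, to
all orders, as a single integral. The right-chiral coefficients, which had been
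thought to drop out, are as important as the left-chiral ones. At first order the
rate changes by a factor
$\left[1+\frac{m_{\pi}^{2}+m_{\mu}^{2}}{m_{\pi}^{2}-m_{\mu}^{2}}
(c_{L}+c_{R})_{00}\right]$, and the $c$ coefficients forbid the decay at high
energies only if both chiralities are superluminal.

\bigskip

\end{titlepage}

\newpage

The superluminal neutrino signal reported by OPERA in 2011 proved to be
instrumental~\cite{ref-opera}, but the questions it raised about particle decays
have outlasted it. The boost of a decaying particle magnifies any small change in
the lepton energy-momentum relations, and some of the best limits on Lorentz
violation come from reactions that such changes would open or
close~\cite{ref-coleman,ref-cohen,ref-bustamante}. Leptonic meson decays have a
special place among these reactions, because they are the main source of
accelerator and atmospheric neutrinos.

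The natural framework for the problem is the standard model extension (SME), the
effective field theory of Lorentz violation for the known
fields~\cite{ref-kost1}. Its fermion operators have been classified at arbitrary
mass dimension~\cite{ref-mewes,ref-li}, and the experimental limits on their
coefficients are collected in~\cite{ref-tables}.

Only a small part of this theory has been applied to pion decay.
Altschul~\cite{ref-altschul1} calculated the rate to first order in one tensor
$c^{\mu\nu}$, common to the left- and right-chiral leptons. He found a fractional
change $4c_{00}/(1-\xi^{2})$, where $\xi=m_{\mu}/m_{\pi}$ and $c_{00}$ is
evaluated in the pion's rest frame. Noordmans and Vos~\cite{ref-noordmans}
derived the polarized differential rate in the same model. They also corrected
the normalization of the fields, which changes the result to
$2c_{00}(1+\xi^{2})/(1-\xi^{2})$. They left aside the case of unequal chiral
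coefficients, in which the muon spin states are split.
In~\cite{ref-altschul1,ref-altschul2} the right-chiral coefficients were taken to
have no effect. Other calculations, several of which go beyond first order,
modify the neutrino dispersion relation while keeping the muon and the weak
vertex conventional~\cite{ref-grezia,ref-mannarelli,ref-mohanty,ref-cowsik}.
There are also first-order results for the $W$, quark, and effective
meson-lepton couplings~\cite{ref-noordmans,ref-altschul3}.

In this paper, we shall find the rate for general Lorentz violation in the lepton
doublets and singlets. A Ward identity reduces the problem to the expression
(\ref{eq-master}), which is exact in the SME coefficients, and we shall evaluate
it in three ways. Equation (\ref{eq-first}) is the first-order rate for an
arbitrary operator at any boost. Equation (\ref{eq-iso}) is the exact rate at any
boost for independent isotropic $c_{L}$ and $c_{R}$. Equation (\ref{eq-high}) is
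the high-energy rate, to all orders in all the operators. Since the coefficients
are small in the laboratory, higher orders matter only at large boosts, so the
first and third results between them cover the situations of practical interest.

We shall work at tree level, neglect neutrino masses, and take the hadron and
gauge sectors to be conventional. In terms of two-component doublets
$L=(\nu_{L},\ell_{L})$ and singlets $R=\ell_{R}$, the lepton Lagrange density is
\begin{equation}
\label{eq-L}
{\cal L}=L^{\dagger}K_{L}(iD)L+R^{\dagger}K_{R}(iD)R-
\left[R^{\dagger}\,Y\,\phi^{\dagger}L+{\rm h.c.}\right].
\end{equation}
The Higgs doublet $\phi$ is normalized to $(0,1)$ in unitary gauge. The operators
$K_{L}$, $K_{R}$, and $Y$ are matrices in spin and flavor, and they are
polynomials in the covariant derivatives and field strengths. Derivatives of
$\phi$ may be removed by partial integration, so those in $Y$ act on $R$ or on
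$L$. With the gauge fields set to zero, $Y$ becomes a function $Y(k,k')$ of the
momenta of $R$ and $L$. It equals the mass matrix $m$ plus Lorentz-violating
terms. The kinetic operators become
\begin{equation}
\label{eq-K}
K_{L}(k)=\bar{\sigma}_{\mu}\Big(k^{\mu}+\sum_{n\geq1}
T_{L}^{\mu\alpha_{2}\cdots\alpha_{n}}k_{\alpha_{2}}\cdots k_{\alpha_{n}}\Big),
\end{equation}
and likewise for $K_{R}$, with $\sigma_{\mu}$ and $T_{R}$. Our convention is
$\bar{\sigma}\cdot k=k^{0}+\vec{\sigma}\cdot\vec{k}$ and
$\sigma\cdot k=k^{0}-\vec{\sigma}\cdot\vec{k}$. A tensor of rank $n$ multiplies
an operator of dimension $n+2$. The lepton sector of the minimal SME corresponds
to $T=-a$ for $n=1$, $T=c$ for $n=2$, and a constant tensor term in $Y$. The only
lepton bilinears omitted from (\ref{eq-L}) are those with two or more Higgs
fields, which can treat the two members of the doublet differently.

A free neutrino spinor obeys $K_{L}\nu=0$. A charged lepton spinor
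$\chi=(\chi_{L},\chi_{R})$ obeys ${\cal K}\chi=0$, where
\begin{equation}
{\cal K}(k)=\left[
\begin{array}{cc}
K_{L}(k) & -Y(k,k)^{\dagger} \\
-Y(k,k) & K_{R}(k)
\end{array}
\right].
\end{equation}
As usual in an effective theory, we keep only the solutions that connect
continuously to the conventional ones.

We now turn to the matrix element. Consider a $\pi^{-}$ of mass $M$, energy $E$,
and four-momentum $P$, decaying to a lepton of momentum $k$ and an antineutrino
of momentum $-k'$, so that $k'=k-P$. (Other pseudoscalars differ only in their
parameters. For positive mesons, the CPT-odd coefficients change sign.) The
hadronic current is proportional to $P^{\mu}$, so the $W$ field that it produces
is longitudinal. Up to a phase, the covariant derivative on the doublet is
\begin{equation}
\label{eq-gauge}
iD_{\mu}=i\partial_{\mu}+P_{\mu}\Theta=(1-\Theta)\,i\partial_{\mu}\,(1+\Theta),
\qquad \Theta=g\,e^{-iP\cdot x}\tau^{-}.
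\end{equation}
Here $\tau^{-}$ turns $\nu_{L}$ into $\ell_{L}$, so $\Theta^{2}=0$, and
$g=\sqrt{2}G_{F}f_{\pi}|V_{ud}|$ with $f_{\pi}\approx130$ MeV.

The field (\ref{eq-gauge}) is a pure gauge. All field strengths vanish, and any
product of covariant derivatives acting on $L$ is the product of ordinary
derivatives, conjugated by $1+\Theta$. Collecting the terms linear in $\Theta$
gives
\begin{equation}
{\cal M}=g\,\chi_{L}^{\dagger}\left[K_{L}(k)-K_{L}(k')\right]\nu-
g\,\chi_{R}^{\dagger}\left[Y(k,k)-Y(k,k')\right]\nu .
\end{equation}
The equations of motion are $K_{L}(k')\nu=0$ and
$\chi_{L}^{\dagger}K_{L}(k)=\chi_{R}^{\dagger}Y(k,k)$. Three of the four terms
therefore drop out, leaving
\begin{equation}
\label{eq-M}
{\cal M}=g\,\chi_{R}^{\dagger}\,Y(k,k')\,\nu .
\end{equation}
This is the mechanism behind the Goldstone boson equivalence
theorem~\cite{ref-cornwall}, and it extends the proportionality to the lepton
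mass found at first order in~\cite{ref-noordmans}. If $Y=m$, that proportionality
survives to all orders in every kinetic coefficient. Moreover, the amplitude
involves the {\em right}-chiral part of the charged lepton spinor, so there is no
reason for $K_{R}$ to drop out.

The spinors must be normalized to give the residues of the propagators. This
means $\chi^{\dagger}(\partial{\cal K}/\partial k^{0})\chi=1$, and similarly for
$\nu$. In the minimal SME this is equivalent to the field redefinition
of~\cite{ref-kost5}. The rate is then
\begin{equation}
\Gamma=\frac{1}{2E}\sum_{a,j}\int\frac{d^{3}k}{(2\pi)^{3}}\,
2\pi\,\delta\big(E-E_{a}(\vec{k}\,)-\omega_{j}(\vec{P}-\vec{k}\,)\big)\,
|{\cal M}|^{2},
\end{equation}
where $E_{a}$ and $\omega_{j}$ are the lepton and antineutrino energies. For real
$k$ the matrix ${\cal K}$ is Hermitian, and an eigenvalue that passes through
zero has a slope given by the expectation value of
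$\partial{\cal K}/\partial k^{0}$. It follows that
$\sum_{a}\delta(k^{0}-E_{a})\chi_{a}\chi_{a}^{\dagger}$ is the matrix function
$\delta({\cal K})$. Hence
\begin{equation}
\label{eq-master}
\Gamma=\frac{g^{2}}{8\pi^{2}E}\int d^{4}k\;{\rm tr}\left\{
\big[\delta({\cal K}(k))\big]_{RR}\,Y(k,k')\,\delta(K_{L}(k'))\,
Y(k,k')^{\dagger}\right\},
\end{equation}
with $k$ on the particle branches and $k'$ on the antiparticle branches. The
product $E\Gamma$ is manifestly an observer scalar, so the integral may be done
in any convenient coordinates. For one generation without Lorentz violation, it
gives $\Gamma_{0}=g^{2}m^{2}M^{2}(1-\xi^{2})^{2}/16\pi E$, with $\xi=m/M$.

We first evaluate (\ref{eq-master}) for one generation, with a meson at rest and
operators that are isotropic in its frame. All the matrices then commute with
$\vec{\sigma}\cdot\hat{k}$, and the antineutrino solution lies in the sector
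$\vec{\sigma}\cdot\hat{k}=+1$. In this sector, let $\lambda$, $\rho$, and $y$ be
the values of $K_{L}(k)$, $K_{R}(k)$, and $Y(k,k)$. Let $\lambda'$ and $y'$ be
those of $K_{L}(k')$ and $Y(k,k')$. Since
$[{\cal K}^{-1}]_{RR}=(\rho-|y|^{2}/\lambda)^{-1}$, the rate is
\begin{equation}
\label{eq-rest}
\Gamma=\frac{g^{2}}{16\pi M}\int ds\,dt\,(s-t)^{2}\,|y'|^{2}\,\delta(\lambda')\,
\delta\!\left(\rho-\frac{|y|^{2}}{\lambda}\right),
\end{equation}
where $s=k^{0}+|\vec{k}|$ and $t=k^{0}-|\vec{k}|$.

For traceless isotropic $c_{L}$ and $c_{R}$, write $A_{L}=1+(c_{L})_{00}$ and
$B_{L}=1-\frac{1}{3}(c_{L})_{00}$, and similarly for $R$. Then
$\lambda=A_{L}k^{0}+B_{L}|\vec{k}|$, $\rho=A_{R}k^{0}-B_{R}|\vec{k}|$, and
$\lambda'=\lambda-A_{L}M$. The $\delta$-functions fix
$|\vec{k}|=M(A_{L}A_{R}-\xi^{2})/J$, where $J=A_{L}B_{R}+A_{R}B_{L}$, and they
supply a Jacobian proportional to $1/J$. So, for $A_{L}A_{R}>\xi^{2}$,
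\begin{equation}
\label{eq-restexact}
\frac{\Gamma}{\Gamma_{0}}=\left(\frac{A_{L}A_{R}-\xi^{2}}{1-\xi^{2}}\right)^{2}
\left(\frac{2}{A_{L}B_{R}+A_{R}B_{L}}\right)^{3}.
\end{equation}
This is exactly symmetric between the two chiralities.

Equation (\ref{eq-rest}) also determines the first-order effect of an arbitrary
operator. Some care is needed, because the spin and flavor levels are degenerate
in the unperturbed theory. At fixed $\hat{k}$, the $k^{0}$ and $|\vec{k}|$
integrals in (\ref{eq-master}) give a sum of double residues of the same trace,
with the $\delta$-functions replaced by matrix inverses. This sum is an integral
over a small, fixed, complex torus around the conventional solution. Both
matrices stay invertible on the torus when the coefficients are small, so
$\Gamma$ is analytic in the coefficients.

The first-order term is therefore a linear function of the coefficients. It is
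invariant under rotations in the meson's rest frame and under separate phase
rotations of the three generations. Consequently, flavor-changing operators do
not contribute to it. As in~\cite{ref-altschul1}, the others may be replaced by
their rotational averages.

For the averaged operators, put $\lambda=s+\delta\lambda$, $\rho=t+\delta\rho$,
$\lambda'=s-M+\delta\lambda'$, $y=m+\delta y$, and $y'=m+\delta y'$, with $m$
real. We use $s$ and $t-m^{2}/s$ as the variables in (\ref{eq-rest}), expand the
$\delta$-functions, and integrate by parts. The result is
\begin{align}
\frac{\Gamma}{\Gamma_{0}}=1+\frac{2\,{\rm Re}\,\delta y'}{m}
-\frac{1}{(s-t)^{2}}\Big\{&(\partial_{s}-\xi^{2}\partial_{t})
\left[(s-t)^{2}\,\delta\lambda'\right] \nonumber\\
\label{eq-first}
&+\partial_{t}\left[(s-t)^{2}\left(\delta\rho+\xi^{2}\delta\lambda-
2\xi\,{\rm Re}\,\delta y\right)\right]\Big\},
\end{align}
evaluated at $s=M$ and $t=\xi^{2}M$.

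The kinetic coefficients whose effects grow fastest with the boost are the
totally symmetric traceless tensors. For one of rank $n$, define
$T(k)=T^{\mu_{1}\cdots\mu_{n}}k_{\mu_{1}}\cdots k_{\mu_{n}}$. This polynomial
solves the wave equation in $k$, so its rotational average is the spherical wave
\begin{equation}
\Phi(s,t)=T^{0\cdots0}\,\frac{s^{n+1}-t^{n+1}}{(n+1)(s-t)} .
\end{equation}
The vector added to $k^{\mu}$ in (\ref{eq-K}) is
$\frac{1}{n}\partial T(k)/\partial k_{\mu}$. Therefore
$\delta\lambda=\frac{2}{n}\partial_{t}\Phi_{L}$ and
$\delta\rho=\frac{2}{n}\partial_{s}\Phi_{R}$, while $\delta\lambda'$ is
$\delta\lambda$ evaluated at $(s-M,t-M)$. Direct differentiation gives
\begin{align}
\partial_{s}\left[(s-t)^{2}\partial_{t}\Phi\right]&=
-\partial_{t}\left[(s-t)^{2}\partial_{s}\Phi\right]=T^{0\cdots0}(s^{n}-t^{n}), \\
\partial_{t}\left[(s-t)^{2}\partial_{t}\Phi\right]&=
-nT^{0\cdots0}\,t^{n-1}(s-t).
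\end{align}
Since $M^{n}T^{0\cdots0}=T(P)$, equation (\ref{eq-first}) becomes, in any frame,
\begin{align}
\frac{\Gamma}{\Gamma_{0}}=1+\frac{2}{nM^{2}(1-\xi^{2})^{2}}\Big\{
&(1-\xi^{2n})\,T_{R}(P) \nonumber\\
\label{eq-rank}
&+\left[n\xi^{2n}(1-\xi^{2})+(1+n\xi^{2})(\xi^{2}-1)^{n}\right]T_{L}(P)\Big\}.
\end{align}
For $n=1$ the correction is $2(a_{L}-a_{R})\cdot P/(M^{2}-m^{2})$. It vanishes
for $a_{L}=a_{R}$, as it must, since a common $a$ can be removed by a change of
phase. For $n=2$,
\begin{equation}
\label{eq-c}
\frac{\Gamma}{\Gamma_{0}}=1+\frac{1+\xi^{2}}{1-\xi^{2}}\,
\frac{(c_{L}+c_{R})^{\mu\nu}P_{\mu}P_{\nu}}{M^{2}} .
\end{equation}
This agrees with the expansion of (\ref{eq-restexact}), and for $c_{L}=c_{R}$ it
reproduces the total rate of~\cite{ref-noordmans}. Exactly half of that known
effect comes from the right-chiral field.

For a fast meson, the expansion parameter in (\ref{eq-c}) is of order
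$c\gamma^{2}$, where $\gamma=E/M$, and it need not be small. With only $c$
coefficients present, the left-chiral operator can be made conventional by the
linear change of variables $\tilde{k}^{\mu}=k^{\mu}+c_{L}^{\mu\nu}k_{\nu}$, as
in~\cite{ref-colladay,ref-noordmans}. If $c_{R}=c_{L}=c$, the whole integrand of
(\ref{eq-master}) becomes conventional, with $\tilde{P}$ in place of $P$. Thus,
for $\tilde{P}^{2}>m^{2}$,
\begin{equation}
\label{eq-common}
\frac{\Gamma}{\Gamma_{0}}=\frac{(\tilde{P}^{2}-m^{2})^{2}}
{\det(1+c)\,\tilde{P}^{2}M^{2}(1-\xi^{2})^{2}} .
\end{equation}

If $c_{L}$ and $c_{R}$ are unequal but isotropic in the laboratory, the integral
is still elementary. The change of variables has Jacobian $1/A_{L}B_{L}^{3}$, and
it gives the meson the energy $\tilde{E}=A_{L}E$ and momentum
$\tilde{p}=B_{L}|\vec{P}|$. Let $P_{\pm}=\tilde{E}\pm\tilde{p}$,
$A=A_{R}/A_{L}$, and $B=B_{R}/B_{L}$. Both helicities now contribute. Dropping
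the tilde on $k$, we set $s=k^{0}\pm|\vec{k}|$ and $t=k^{0}\mp|\vec{k}|$ in the
sector $\vec{\sigma}\cdot\hat{k}=\pm1$. Then $\lambda=s$ and
$\rho=\frac{1}{2}[(A-B)s+(A+B)t]$ in both sectors. The factor
$\delta(\rho-m^{2}/s)$ supplies a Jacobian $2/(A+B)$ and fixes
\begin{equation}
t=t_{1}s+\frac{t_{2}}{s},\qquad t_{1}=\frac{B-A}{A+B},\qquad
t_{2}=\frac{2m^{2}}{A+B},\qquad s>0 .
\end{equation}

For the antineutrino, with $q=\tilde{P}-k$, we have
$\delta(K_{L})=\sigma\cdot q\,\delta(q^{2})$. On its mass shell, the value of
$\sigma\cdot q$ in the two sectors is
\begin{equation}
q^{0}\mp\hat{k}\cdot\vec{q}=
\pm\frac{(q^{0}\pm|\vec{k}|)^{2}-\tilde{p}^{2}}{2|\vec{k}|}=
\frac{|(P_{+}-t)(P_{-}-t)|}{2|\vec{k}|} .
\end{equation}
The angular integral of $\delta(q^{2})$ is $\pi/\tilde{p}|\vec{k}|$, provided
that $|\vec{k}|$, $q^{0}$, and $\tilde{p}$ satisfy the triangle inequalities.
These inequalities define the region ${\cal D}$ of $s$ in which
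$\min(s,t)\leq P_{-}\leq\max(s,t)\leq P_{+}$. The remaining measure is
$\frac{1}{2}|\vec{k}|^{2}ds\,dt$, so the powers of $|\vec{k}|$ cancel, and
\begin{equation}
\label{eq-iso}
\frac{\Gamma}{\Gamma_{0}}=
\frac{1}{A_{L}B_{L}^{3}(A+B)\,\tilde{p}\,M^{2}(1-\xi^{2})^{2}}
\int_{\cal D}ds\,\left|(P_{+}-t)(P_{-}-t)\right| .
\end{equation}
The endpoints of ${\cal D}$ are among the points $s=P_{\pm}$ and the roots of the
quadratic equations $t(s)=P_{\pm}$. Between them, the integrand has the primitive
\begin{equation}
\pm\left[(P_{+}P_{-}+2t_{1}t_{2})s-\tilde{E}\left(t_{1}s^{2}+2t_{2}\ln s\right)
+\frac{t_{1}^{2}s^{3}}{3}-\frac{t_{2}^{2}}{s}\right],
\end{equation}
with the sign of the helicity. As $\tilde{p}\rightarrow0$, (\ref{eq-iso}) reduces
to (\ref{eq-restexact}).

At high energies we can dispense with all restrictions on the operators. Take the
3-axis along the meson's motion, and let $k^{\pm}=k^{0}\pm k^{3}$ and
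$\kappa=k^{1}+ik^{2}$. We boost along this axis until $P^{+}=1$ and
$P^{-}=M^{2}$, and we write $x=k^{+}$. On returning to the laboratory, $k^{\pm}$
are multiplied by $(2E)^{\pm1}$. The spinor components $R_{\uparrow}$ and
$L_{\downarrow}$ are multiplied by $(2E)^{1/2}$, and $R_{\downarrow}$ and
$L_{\uparrow}$ by $(2E)^{-1/2}$. Among operators of a given type and dimension,
the terms built only from $k^{+}$, $R_{\uparrow}$, and $L_{\downarrow}$ therefore
receive the greatest enhancement. Every other term is smaller by at least one
power of $1/\gamma$.

By the high-energy limit we mean $\gamma\rightarrow\infty$ with the most enhanced
terms held fixed. In this limit,
\begin{gather}
K_{L}=\left[\begin{array}{cc} x & \bar{\kappa} \\ \kappa & k^{-}+f_{L}(x)
\end{array}\right],\qquad
K_{R}=\left[\begin{array}{cc} k^{-}+f_{R}(x) & -\bar{\kappa} \\ -\kappa & x
\end{array}\right], \nonumber\\
\label{eq-null}
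Y(k,k')=\left[\begin{array}{cc} m & \eta(x,x-1) \\ 0 & m \end{array}\right],
\end{gather}
and $Y(k,k)$ contains $\eta(x,x)$. Each entry is a matrix in flavor space. The
kinetic terms are $f_{L,R}(x)=2\sum_{n}T_{L,R}(P)\,x^{n-1}$, and $-f_{L,R}/2E$
are the laboratory energy shifts of leptons with momentum $x\vec{P}$. The function
$\eta$ collects the operators that flip helicity. Collinear approximations have
been used for other Lorentz-violating
rates~\cite{ref-rubtsov,ref-carmona}. Here the limiting theory (\ref{eq-null})
can be solved exactly, by eliminating the dependent spinor components as in
light-front quantization~\cite{ref-kogut}.

Two rows of ${\cal K}\chi=0$ do not contain $k^{-}$. They give
\begin{equation}
L_{\uparrow}=\frac{m^{\dagger}R_{\uparrow}-\bar{\kappa}L_{\downarrow}}{x},\qquad
R_{\downarrow}=\frac{\kappa R_{\uparrow}+mL_{\downarrow}}{x}.
\end{equation}
When these are inserted in the other two rows, the terms linear in $\kappa$
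cancel. What remains is $k^{-}=|\kappa|^{2}/x+h_{a}$, where the $h_{a}$ are the
eigenvalues of the Hermitian matrix
\begin{equation}
\label{eq-h}
h(x)=\left[\begin{array}{cc}
mm^{\dagger}/x-f_{R}(x) & \eta(x,x) \\
\eta(x,x)^{\dagger} & m^{\dagger}m/x-f_{L}(x)
\end{array}\right],
\end{equation}
acting on $(R_{\uparrow},L_{\downarrow})$. Let $(r_{a},l_{a})$ be its orthonormal
eigenvectors. Because $\partial{\cal K}/\partial k^{-}$ projects onto these
components, the corresponding spinors satisfy
$\delta({\cal K})=\sum_{a}\delta(k^{-}-|\kappa|^{2}/x-h_{a})
\chi_{a}\chi_{a}^{\dagger}$.

Similarly, let $w_{j}$ be the orthonormal eigenvectors of $f_{L}(x-1)$, with
eigenvalues $u_{j}$. The antineutrino solutions have $\nu_{\downarrow}=w_{j}$,
$\nu_{\uparrow}=\bar{\kappa}w_{j}/(1-x)$, and
$-k'^{-}=|\kappa|^{2}/(1-x)+u_{j}$. The amplitude (\ref{eq-M}) becomes
\begin{equation}
\frac{\cal M}{g}=\frac{\bar{\kappa}\,r_{a}^{\dagger}mw_{j}}{x(1-x)}
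+r_{a}^{\dagger}\eta(x,x-1)w_{j}+\frac{l_{a}^{\dagger}m^{\dagger}mw_{j}}{x}.
\end{equation}
Conservation of the minus component of momentum requires
\begin{equation}
\frac{|\kappa|^{2}}{x(1-x)}=\Delta_{aj}(x)\equiv M^{2}-h_{a}(x)-u_{j}(x),
\qquad 0<x<1 .
\end{equation}
We now put $d^{4}k=\frac{1}{2}dx\,dk^{-}d^{2}\kappa$ in (\ref{eq-master}). The
integration over the phase of $\kappa$ removes the interference with the first
term of ${\cal M}$. The last $\delta$-function then gives a factor
$\pi x(1-x)\theta(\Delta_{aj})$, and so
\begin{align}
\Gamma=\frac{g^{2}}{16\pi E}\int_{0}^{1}dx\sum_{a,j}\theta(\Delta_{aj})
\bigg\{&\Delta_{aj}\left|r_{a}^{\dagger}mw_{j}\right|^{2} \nonumber\\
\label{eq-high}
&+x(1-x)\left|r_{a}^{\dagger}\eta(x,x-1)w_{j}+
\frac{l_{a}^{\dagger}m^{\dagger}mw_{j}}{x}\right|^{2}\bigg\}.
\end{align}
The integrand is the distribution of the charged lepton's energy fraction $x$,
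resolved into the propagation eigenstates of both daughters.

Equation (\ref{eq-high}) is exact for the operators (\ref{eq-null}). Since
$h_{a}$ and $u_{j}$ are bounded below, the final states fill a bounded region of
momentum space. On this region the omitted terms are uniformly
${\cal O}(1/\gamma)$, so (\ref{eq-high}) gives the limiting rate for general
operators whenever the two mass shells cross transversally. This excludes
thresholds, near which we do not claim a uniform estimate of the error.

For one generation with $\eta=0$, the matrix (\ref{eq-h}) is diagonal, and
\begin{gather}
\label{eq-one}
\frac{\Gamma}{\Gamma_{0}}=\frac{1}{M^{2}(1-\xi^{2})^{2}}\int_{0}^{1}dx
\left[\Delta_{R}\,\theta(\Delta_{R})+m^{2}\frac{1-x}{x}\,\theta(\Delta_{L})
\right], \\
\Delta_{L,R}=M^{2}-\frac{m^{2}}{x}+f_{L,R}(x)-f_{L}(x-1).
\end{gather}
The two terms describe leptons of positive and negative laboratory helicity. For
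arbitrary anisotropic $c$ coefficients, define
$\epsilon_{L,R}=2c_{L,R}^{\mu\nu}P_{\mu}P_{\nu}/M^{2}$. Then
\begin{equation}
\label{eq-Delta}
\frac{\Delta_{L}}{M^{2}}=1+\epsilon_{L}-\frac{\xi^{2}}{x},\qquad
\frac{\Delta_{R}}{M^{2}}=1+x\epsilon_{R}+(1-x)\epsilon_{L}-\frac{\xi^{2}}{x},
\end{equation}
and the integral is
\begin{align}
(1-\xi^{2})^{2}\frac{\Gamma}{\Gamma_{0}}={}&
\left[(1+\epsilon_{L})x+\frac{\epsilon_{R}-\epsilon_{L}}{2}x^{2}-\xi^{2}\ln x
\right]_{x_{1}}^{x_{2}} \nonumber\\
\label{eq-closed}
&+\xi^{2}\left[\ln\frac{1+\epsilon_{L}}{\xi^{2}}-1+
\frac{\xi^{2}}{1+\epsilon_{L}}\right]\theta(1+\epsilon_{L}-\xi^{2}).
\end{align}
Here $(x_{1},x_{2})$ is the subinterval of $(0,1)$ on which
$(\epsilon_{R}-\epsilon_{L})x^{2}+(1+\epsilon_{L})x>\xi^{2}$. The first term is
absent if that interval is empty.

These formulas can be checked against the earlier ones, which were obtained in
different coordinates. The first-order variation of the integral in
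(\ref{eq-one}) is
\begin{equation}
\int_{\xi^{2}}^{1}dx\left[f_{R}(x)-f_{L}(x-1)\right]+
\xi^{2}(1-\xi^{2})\left[f_{L}(\xi^{2})-f_{L}(\xi^{2}-1)\right],
\end{equation}
which reproduces (\ref{eq-rank}) for every $n$. For
$\epsilon_{L}=\epsilon_{R}$, the logarithms in (\ref{eq-closed}) cancel, leaving
the limit of (\ref{eq-common}). The two terms of (\ref{eq-one}) also follow from
the two parts of ${\cal D}$ in (\ref{eq-iso}), on setting $s=xP_{+}$ and
$t=xP_{+}$, respectively.

There is an external check as well. Suppose that only the neutrino is modified
and that the vertex remains $\bar{\sigma}\cdot P$, which takes us outside the
class (\ref{eq-L}). The cancellation that led to (\ref{eq-M}) is then incomplete,
and ${\cal M}/g$ acquires an extra term $u\,l^{\dagger}w$. The integrand of
(\ref{eq-high}) becomes $m^{2}\Delta+x(1-x)(m^{2}/x+u)^{2}$, with
$\Delta=M^{2}-m^{2}/x-u$. This is the high-energy limit of equation (5.11)
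of~\cite{ref-mannarelli}, whose effective neutrino mass squared is $(1-x)u$.

The $u^{2}$ term is what allows $\pi\rightarrow e\nu$ to become a major decay
mode in that model. No such term appears in (\ref{eq-one}). In fact, the
integrand there is nondecreasing in $\Delta_{L}$ and $\Delta_{R}$.
Flavor-diagonal kinetic operators that raise the energies of the decay products
can therefore only reduce the high-energy rate, in the electron mode as well as
the muon mode.

The results change the interpretation of existing tests. Both the sidereal
variation of the pion lifetime and the ratio of electron to muon decays depend on
(\ref{eq-c}). The muon coefficients enter through $3.7(c_{L}+c_{R})_{00}$, rather
than through the $9.4(c_{L})_{00}$ used in~\cite{ref-altschul2}. The
order-of-magnitude limits of $(2$--$5)\times10^{-5}$ derived there from MINOS
data are thus limits of $(6$--$14)\times10^{-5}$ on the same components of
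$c_{L}+c_{R}$. This is the spin-averaged combination, to which photon stability
is already far more sensitive~\cite{ref-altschul14}, and we claim no improved
numerical bound.

The neutrino speed, on the other hand, depends only on $c_{L}$. A theory with
$c_{R}=-c_{L}$ changes the neutrino time of flight while leaving the pion
lifetime unchanged at first order. The two chiralities can nevertheless be
separated by the energy spectrum, since (\ref{eq-Delta}) weights $\epsilon_{R}$
and $\epsilon_{L}$ by $x$ and $1-x$.

Finally, the decay can be forbidden at large boosts, a kinematic possibility
familiar from~\cite{ref-coleman,ref-altschul1}. According to (\ref{eq-Delta}),
the channel is closed if and only if both $\epsilon_{L}$ and $\epsilon_{R}$ are
at most $\xi^{2}-1$. Necessity follows by letting $x\rightarrow1$. Conversely, if
both conditions hold, then $\Delta_{L,R}\leq m^{2}(1-1/x)<0$ throughout. In terms
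of the limiting speeds along the beam,
$v_{L,R}=1-c_{L,R}^{\mu\nu}P_{\mu}P_{\nu}/E^{2}$, a threshold exists only when
both exceed 1. It lies at
\begin{equation}
E^{2}=\frac{M^{2}-m^{2}}{2\min(v_{L}-1,\,v_{R}-1)} .
\end{equation}
If $v_{L}>1$ and $c_{R}=0$, the theory is fully gauge invariant, yet the decay
never stops. The region $1-x\lesssim(1-\xi^{2})/|\epsilon_{L}|$ stays open, and
for large $|\epsilon_{L}|$ it gives
$\Gamma/\Gamma_{0}\approx M^{2}/4(v_{L}-1)E^{2}$. The threshold discussed
in~\cite{ref-altschul1} thus depends on the assumption that the singlet is also
superluminal, which gauge invariance does not require.

The weak current is left-chiral, but a spinless meson decays to leptons only
through the operator that connects the two chiralities. That observation makes
the decay calculable for the whole theory (\ref{eq-L}), including the regime in
which the boost makes Lorentz violation a large effect. Meson decays probe the
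right-chiral charged leptons as directly as they probe the neutrinos, and
analyses of high-energy lepton fluxes need to allow for both.

\end{document}
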